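# A direct proof of the Kim–Livingston theorem on secondary Upsilon invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Livingston defined piecewise linear concordance invariants $\Upsilon^2$, showed that they bound the concordance genus, and computed them for all positive multiples of a knot $H$ of Hom with vanishing $\Upsilon$. We prove these results with no change of basis, no stable equivalence theorem and no splitting lemma for staircases. The computation is done for all multiples at once, using only the vertices and edges of two boxes. We also observe that classical signatures improve their bound $g_c(nH)\ge 4n-2$ to $g_c(nH)\ge 8n$.

## 1. Introduction

Let $\Upsilon_K$ be the invariant of Ozsváth, Stipsicz and Szabó [OSS], and let $\Upsilon^2_{K,t}$ be the secondary invariant of Kim and Livingston [KL]. Both are defined in §2. Let $g_c(K)$ be the least genus of a knot smoothly concordant to $K$. Hom's knot [H1] is, up to mirroring,
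$$H=T_{4,5}\,\#-T_{2,3;2,5}\,\#-T_{2,5},$$
where $T_{2,3;2,5}$ is the $(2,5)$-cable of the trefoil. The main results of [KL] (Theorems 4.8 and 7.1 and Example 7.2) are the following.

**Theorem 1 (Kim–Livingston).** *Let $K$ be a knot in $S^3$ and let $0<t<2$.*

**(a)** *$\Upsilon^2_{K,t}$ is a smooth concordance invariant.*

**(b)** *It is either identically $+\infty$ or a continuous piecewise linear function on $[0,2]$. In the second case its slopes have absolute value at most $g_c(K)$. Its corners are at rational numbers $p/q$, in lowest terms, with $q\le g_c(K)$ for $p$ odd and $q\le 2g_c(K)$ for $p$ even.*

**(c)** *For every $n\ge1$ we have $\Upsilon_{nH}\equiv0$, while*
$$\Upsilon^2_{nH,1}(s)=-2-(4n-2)\,|s-1|.$$
*Consequently $g_c(nH)\ge 4n-2$.*

### Previous proofs

Kim and Livingston deduce (a) from Hom's stable equivalence theorem [H2], as does Alfieri [A] for more general invariants. For (b) they refer to the analogous argument for $\Upsilon$ in [Li]. The longest argument is the one for (c), which has three stages.

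1. Replace the complex of $T_{4,5}\#-T_{2,3;2,5}$ by a three-generator staircase. This is [H1, Lemma 2.1], which rests on the tensor product lemma [HHN, Lemma 3.1].
2. Split the $n$-th tensor powers of this staircase and of the staircase of $T_{2,5}$ into longer staircases and acyclic summands ([HKL, Appendix B], [HHN]).
3. Find the relevant cycles and bounding chains in the product of one long staircase with the dual of the other.

Further computations of $\Upsilon^2$ appear in [A, Al, X], and correction terms of products of staircases and their duals are studied in [BLZ]. I know of no other proof of (c).

### What is new

The main contribution is a proof of (c) in which **stages 1 and 2 are not needed**. They are neither cited nor reproved. A product of staircases is a subdivided box, and we read the cycles for $nH$ as chain maps from one box to another. The optimal maps are forced to be constant on the bottom of the first box, because its edges are lower than every edge of the second. A homotopy between two such maps must then join two specific vertices, and this gives the formula. Our constant maps play the role of the cycles in stage 3.

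The proofs of (a) and (b) are short forms of known ideas. For (a) we use local maps, as in Zemke [Z] and Sato [S]; obtaining them from $V_0=0$ goes back to [H2]. For (b) we apply the arithmetic of [Li] to a min–max formula.

Section 5 is not needed for Theorem 1. It proves the finiteness criterion of [KL], and it shows that $g_c(nH)\ge8n$ without Floer homology.

## 2. Definitions and standard facts

Let $\mathbb F=\mathbb Z/2$. A *complex* is a graded chain complex over $\mathbb F$, finite-dimensional in each degree, with $H_0=\mathbb F$ and with a homogeneous basis of *cells*. Each cell has a position $(i,j)\in\mathbb Z^2$, and $\partial$ increases neither coordinate. We identify a chain with its set of cells. A *generator* is a $0$-cycle that is nonzero in homology.

The *line* of a cell $b$ at $(i,j)$ is the function
$$\ell_b(s)=(2-s)i+sj=2i+(j-i)s,\qquad 0\le s\le 2 .$$
This is twice the filtration level used in [KL]. For a chain $c$, put $\ell_c=\max_{b\in c}\ell_b$, with $\ell_0=-\infty$. The chains with $\ell_c(s)\le r$ form a subcomplex $F(s,r)$. Set
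$$\gamma(s)=\min_{z\text{ a generator}}\ell_z(s),\qquad \Upsilon=-\gamma .$$

Fix $t\in(0,2)$. Let $Z^\pm$ be the set of generators $z$ with $\ell_z(t\pm\delta)=\gamma(t\pm\delta)$. There are only finitely many functions $\ell_z$, all piecewise linear, so these nonempty sets do not depend on the sufficiently small number $\delta>0$. By continuity, their elements satisfy $\ell_z(t)=\gamma(t)$.

Kim and Livingston define $\Upsilon^2_t(s)=\gamma(t)-r$, where $r\geq-\infty$ is least such that some $z^-\in Z^-$ and $z^+\in Z^+$ are homologous in $F(t,\gamma(t))+F(s,r)$.

Call a $1$-chain $w$ a *bridge* if $\partial w=z^-+z^+$ with $z^\pm\in Z^\pm$. Bridges exist because $H_0=\mathbb F$. Let $\bar w$ consist of the cells $b\in w$ with $\ell_b(t)>\gamma(t)$. Then $w$ lies in $F(t,\gamma(t))+F(s,r)$ exactly when $\ell_{\bar w}(s)\le r$. Hence
$$\Upsilon^2_t(s)=\gamma(t)-\min_{w\text{ a bridge}}\ \max_{b\in\bar w}\ \ell_b(s).\tag{1}$$

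For a knot $K$, these definitions are applied to $C(K)=CFK^\infty(K)$, which is well defined up to bifiltered homotopy equivalence $\simeq$. It is finitely generated and free over $\Lambda=\mathbb F[U,U^{-1}]$, where $U$ has degree $-2$ and shifts positions by $(-1,-1)$. We use four standard facts.

* **(F1)** $C(K)$ has a representative whose cells all satisfy $|i-j|\le g(K)$. This is the adjunction inequality [OS1, Theorem 5.1], applied to a reduced complex.
* **(F2)** $C(K\#J)\simeq C(K)\otimes_\Lambda C(J)$ and $C(-K)\simeq\operatorname{Hom}_\Lambda(C(K),\Lambda)$ [OS1, Theorem 7.1 and §3.5].
* **(F3)** If $K$ is slice, then $V_0(K)=0$; that is, $C(K)$ has a generator supported in the quadrant $i,j\le0$ [R, HW].
* **(F4)** Let $K$ be an L-space knot of genus $g$, with Alexander polynomial $\sum_k(-1)^ky^{a_k}$, where $0=a_0<\dots<a_{2m}=2g$. Then $C(K)\simeq S\otimes\Lambda$, where the *staircase* $S$ is the cellular chain complex of a path with $m$ edges. Its first vertex is at $(0,g)$. The successive cells (edge, vertex, edge, …) are reached by moving alternately right and down by $a_1-a_0,\ a_2-a_1,\dots$ [OS2, OSS]. Positive torus knots are L-space knots, and so is $T_{2,3;2,5}$ [He, Theorem 1.10].

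By (F2),
$$C(J\#-K)\simeq\operatorname{Hom}_\Lambda(C(K),C(J)).\tag{2}$$
In a Hom complex the differential is $f\mapsto\partial f+f\partial$. The cell $(b\mapsto a)$ has the position of $a$ minus that of $b$, so its line is $\ell_a-\ell_b$. Over $\mathbb F$, or over the graded field $\Lambda$, homology commutes with Hom. Thus **the generators of a Hom complex are the degree-zero chain maps that are nonzero on $H_0$.**

## 3. Proof of (a) and (b)

**(a)** Call a degree-zero $\mathbb F$-linear chain map *local* if it increases neither coordinate and is nonzero on $H_0$. Such a map preserves generators and every $F(s,r)$.

Suppose two complexes have local maps in both directions. Then they have the same $\gamma$. The maps therefore preserve $Z^\pm$ and every $F(t,\gamma(t))+F(s,r)$, so the two complexes have the same $\Upsilon^2$. In particular, the choices of representative and basis do not matter.

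If $K$ and $J$ are concordant, then $J\#-K$ is slice. Under (2), the generator supplied by (F3) is a local map $C(K)\to C(J)$. Exchanging $K$ and $J$ gives a local map back. ∎

**(b)** By (a) and (F1), we may assume that every line has the form $2i+ms$, with $i,m\in\mathbb Z$ and $|m|\le g=g_c(K)$. If some bridge has $\bar w=0$, then (1) is identically $+\infty$. Otherwise (1) is a constant minus a finite min–max of these lines. So it is continuous and piecewise linear, with slopes in $[-g,g]$.

At a corner $p/q$, two distinct lines meet. Hence $dp/q$ is an even integer for some integer $d$ with $0<d\le2g$. This gives $q\mid d$, and $2q\mid d$ if $p$ is odd. ∎

## 4. Proof of (c)

### Two boxes

The Alexander polynomials of $T_{4,5}$, $T_{2,3;2,5}$ and $T_{2,5}$ have exponents
$$(0,1,4,6,8,11,12),\qquad(0,1,4,7,8),\qquad(0,1,2,3,4).$$
Let $A$, $B$ and $D$ be the corresponding paths from (F4). Let
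$$P=A^n,\qquad Q=B^n\times D^n$$
be the product boxes, which we identify with their cellular chain complexes. The line of a product cell is the sum of the lines of its factors.

By (F2), $C(nH)\simeq\bigoplus_kU^k\operatorname{Hom}_{\mathbb F}(Q,P)$. Boxes are contractible, so the summand $k=0$ carries $H_0$, and its inclusion and projection are local maps. We may therefore compute in $\operatorname{Hom}_{\mathbb F}(Q,P)$. Its generators are the chain maps $Q\to P$ that send each vertex to an odd number of vertices. One example is the *constant map* $c_p$, which sends all vertices to a vertex $p$ and all other cells to $0$.

Put $x=s-1$, so that a cell at $(i,j)$ has line $(i+j)+(j-i)x$. Subtract $4$ from the lines of $A$, and $2$ from those of $B$ and of $D$. This lowers both boxes by $4n$, so it changes no line in $\operatorname{Hom}(Q,P)$. The lines along the three paths, with edges in brackets, become
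$$
\begin{array}{ll}
A:& 2+6x,\quad[3+5x],\quad 2x,\quad[2],\quad -2x,\quad[3-5x],\quad 2-6x;\\[2pt]
B:& 2+4x,\quad[3+3x],\quad 0,\quad[3-3x],\quad 2-4x;\\[2pt]
D:& 2x,\quad[1+x],\quad 0,\quad[1-x],\quad -2x.
\end{array}
$$
The *level* of a cell is the value of its line at $x=0$. We read off the following.

* Every edge of $P$ has level at least $2$. Let $p^\pm$ be the vertex of $P$ all of whose coordinates have line $\mp2x$. Its line is $\mp2nx$, and it is the unique lowest vertex of $P$ at $x=\pm\delta$.
* Call $Q_0=\{\text{middle vertex of }B\}^n\times D^n$ the *bottom* of $Q$. It is connected, and its edges have level $1$. Its vertices have lines $mx$ with $|m|\le2n$, and they include vertices $q^\pm$ with lines $\mp2nx$. Every vertex outside $Q_0$ has level at least $2$.

### Step 1: $\Upsilon$ vanishes

Fix $x$, and let $p$ and $q$ be lowest vertices of $P$ and $Q$ at $x$. Every generator $f$ has $f(q)\ne0$, so $\ell_f\ge\ell_p-\ell_q$ at $x$. Equality holds for $f=c_p$. Therefore
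$$\gamma=n\Big(\min(2-6|x|,\,-2|x|)-\min(2-4|x|,\,0)+2|x|\Big)=0 .$$
Now take $t=1$. The same argument shows that $c_{p^\pm}\in Z^\pm$.

For a bridge $w$, the chain $\bar w$ consists of the cells of $w$ of positive level. By (1), it remains to prove that
$$\min_w\ell_{\bar w}=2+(4n-2)|x|.$$

### Step 2: one bridge has $\ell_{\bar w}\le2+(4n-2)|x|$

Join $p^-$ to $p^+$ by a path $\pi$ that moves one coordinate at a time along the middle edge of $A$. The edges of $\pi$ have lines $2+mx$ with $|m|\le2n-2$.

Let $w$ send every vertex of $Q$ to $\pi$ and every other cell to $0$. Each edge has two ends, so $w\partial=0$. Thus $\partial w+w\partial=c_{p^-}+c_{p^+}$, and $w$ is a bridge.

A cell $(q\mapsto e)$ of $w$ has positive level only if $q\in Q_0$. In that case
$$\ell_e-\ell_q\le2+(2n-2)|x|+2n|x| .$$

### Step 3: every bridge has $\ell_{\bar w}\ge2+(4n-2)|x|$

Let $f^\pm\in Z^\pm$. Since $\gamma=0$, the map $f^\pm$ does not increase $\ell$ at $x=0$ or at $x=\pm\delta$.

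At $x=\pm\delta$, this forces the nonzero chain $f^\pm(q^\pm)$ to equal $p^\pm$. At $x=0$, it forces $f^\pm$ to kill the edges of $Q_0$, because they have level $1$ and all edges of $P$ have level at least $2$. A chain map that kills an edge takes the same value at its two ends. Since $Q_0$ is connected, $f^\pm$ sends every vertex of $Q_0$ to $p^\pm$.

Consequently every bridge $w$ satisfies
$$\partial\big(w(q)\big)=p^-+p^+\qquad\text{for each vertex }q\in Q_0 .$$
In particular, $w(q^+)$ contains an edge $e$ ending at $p^-$. By the table, $\ell_e$ is $2+(2n-2)x$ or $3+(2n+3)x$. So the cell $(q^+\mapsto e)$ lies in $\bar w$, and for $x\ge0$ its line satisfies
$$\ell_e+2nx\ge2+(4n-2)x .$$
For $x\le0$, use in the same way an edge of $w(q^-)$ ending at $p^+$.

This proves the formula for $\Upsilon^2_{nH,1}$. Its slopes are $\pm(4n-2)$, so (b) gives $g_c(nH)\ge4n-2$. Theorem 1 is proved. ∎

## 5. Two complements

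The genus estimate in (c) has a classical proof that gives more. The method is standard (see Kearney [Ke]), but I have not seen it applied to $H$.

**Proposition 2.** *For every $n\geq 1$, $g_c(nH)\ge8n$.*

*Proof.* Let $V$ be a Seifert matrix of a knot $J$. For $0<\theta<2\pi$, put
$$M(\theta)=(1-e^{i\theta})V+(1-e^{-i\theta})V^T .$$
The jumps of the signature of $M(\theta)$ are concordance invariants, additive under connected sum [Le, T].

The real function $\det M$ vanishes at $\theta$ to the same order $m$ as $\Delta_J$ does at $e^{i\theta}$. Hence $M(\theta)$ has nullity at most $m$, and the jump at $\theta$ has size at most $2m$. If $m$ is odd, then $\det M$ changes sign, so the jump has size at least $2$.

In terms of cyclotomic polynomials,
$$\Delta_H=(\Phi_{10}\Phi_{20})(\Phi_{10}\Phi_{12})\Phi_{10}.$$
This has $16$ distinct roots on the unit circle, each of odd multiplicity. If $J$ is concordant to $nH$, its signature has a jump of size at least $2n$ at each of them. Each is therefore a root of $\Delta_J$ of multiplicity at least $n$. Thus $2g(J)\ge\deg\Delta_J\ge16n$. ∎

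The next statement is the finiteness criterion of [KL, Theorem 4.1 and Example 4.7].

**Proposition 3.** *If $\Upsilon'$ has a positive jump at $t$, then $Z^-\cap Z^+=\emptyset$, the function $\Upsilon^2_t$ is finite, and $\Upsilon^2_t(t)<0$.*

*Proof.* By (1), it suffices to show that no bridge has $\bar w=0$. Suppose that $\partial w=z^-+z^+$ with $z^\pm\in Z^\pm$ and $\bar w=0$.

Let $\lambda$ be the line that agrees with $\gamma$ just to the left of $t$. By hypothesis $\lambda>\gamma$ just to the right of $t$, so no cell of $z^+$ has line $\lambda$.

Let $w'$ consist of the cells of $w$ with line $\lambda$. Since $0<t<2$, a cell of $\partial b$ either has the same line as $b$ or is strictly lower at $t$. As $\ell_w(t)\le\lambda(t)$, the chains $\partial w'$, $\partial w$ and $z^-$ have the same cells with line $\lambda$.

Every cell of the generator $z^-+\partial w'$ is therefore strictly below $\lambda=\gamma$ just to the left of $t$. This contradicts the definition of $\gamma$. ∎

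The subadditivity inequality of [KL, §5] and its application to formal complexes in [KL, §6] are independent of Theorem 1. They already have short proofs and are not reproved here.

## References

[A] A. Alfieri, *Upsilon type concordance invariants*, arXiv:1709.01594.

[Al] S. Allen, *Using secondary Upsilon invariants to rule out stable equivalence of knot complexes*, arXiv:1706.07108.

[BLZ] M. Borodzik, B. Liu and I. Zemke, *Heegaard Floer homology and plane curves with non-cuspidal singularities*, arXiv:2104.13709.

[HHN] S. Hancock, J. Hom and M. Newman, *On the knot Floer filtration of the concordance group*, J. Knot Theory Ramifications 22 (2013), 1350084.

[He] M. Hedden, *On knot Floer homology and cabling II*, Int. Math. Res. Not. (2009), 2248–2274.

[HKL] M. Hedden, S.-G. Kim and C. Livingston, *Topologically slice knots of smooth concordance order two*, J. Differential Geom. 102 (2016), 353–393.

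[H1] J. Hom, *A note on the concordance invariants epsilon and upsilon*, Proc. Amer. Math. Soc. 144 (2016), 897–902.

[H2] J. Hom, *A survey on Heegaard Floer homology and concordance*, J. Knot Theory Ramifications 26 (2017), 1740015.

[HW] J. Hom and Z. Wu, *Four-ball genus bounds and a refinement of the Ozsváth–Szabó tau invariant*, J. Symplectic Geom. 14 (2016), 305–323.

[Ke] M. K. Kearney, *The stable concordance genus*, arXiv:1310.2513.

[KL] S.-G. Kim and C. Livingston, *Secondary Upsilon invariants of knots*, Q. J. Math. 69 (2018), 799–813. Numbering follows arXiv:1610.05343. In Example 7.2 there the name of the knot is misprinted; the complexes used are those of $H$.

[Le] J. Levine, *Knot cobordism groups in codimension two*, Comment. Math. Helv. 44 (1969), 229–244.

[Li] C. Livingston, *Notes on the knot concordance invariant Upsilon*, Algebr. Geom. Topol. 17 (2017), 111–130.

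[OSS] P. Ozsváth, A. Stipsicz and Z. Szabó, *Concordance homomorphisms from knot Floer homology*, Adv. Math. 315 (2017), 366–426.

[OS1] P. Ozsváth and Z. Szabó, *Holomorphic disks and knot invariants*, Adv. Math. 186 (2004), 58–116.

[OS2] P. Ozsváth and Z. Szabó, *On knot Floer homology and lens space surgeries*, Topology 44 (2005), 1281–1300.

[R] J. Rasmussen, *Floer homology and knot complements*, Ph.D. thesis, Harvard University, 2003.

[S] K. Sato, *The $\nu^+$-equivalence classes of genus one knots*, arXiv:1907.09116.

[T] A. Tristram, *Some cobordism invariants for links*, Proc. Cambridge Philos. Soc. 66 (1969), 251–264.

[X] X. Xu, *On the secondary Upsilon invariant*, arXiv:1805.09376.

[Z] I. Zemke, *Link cobordisms and absolute gradings on link Floer homology*, arXiv:1701.03454.
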